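\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\newtheorem*{mainthree}{Main Theorem 3}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\CH}{\widehat{\mathbb C}}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cala}{\mathcal A}
\newcommand{\caln}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Ergodic components of Nevanlinna functions]{Ergodic components of Nevanlinna functions whose asymptotic values tend to infinity}
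\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Jiang and Keen showed that a Nevanlinna function is not ergodic when all its asymptotic values are prepoles. We allow the asymptotic values to have infinite orbits that tend to infinity along the poles, and we determine the speeds that force non-ergodicity. The answer is an integral test, which is sharp for every number of asymptotic values. For speeds of at least $\exp(n^\epsilon)$, and in particular for prepoles, we find all the invariant sets: the ergodic components are the level sets of an explicit circle-valued function. We also show that $\sigma$-finite absolutely continuous invariant measures exist and are not unique.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Lyubich \cite{Lyu1} and McMullen \cite{Mc2} on rational maps, and of Bock \cite{Boc} on transcendental ones, either a map is ergodic and recurrent with respect to Lebesgue measure on the sphere, or almost every orbit in its Julia set is attracted to the post-singular set. In the second case the dichotomy says nothing about ergodicity.

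Rees \cite{Ree} and Lyubich \cite{Lyu2} proved that $e^z$ belongs to the second case, and Lyubich showed that its ergodic components have measure zero. Hemke \cite{Hem} proved non-recurrence for a large class of maps whose asymptotic values escape at an iterated exponential rate. On the other hand, Cui and Wang \cite{CW} found ergodic exponential maps with a slowly escaping singular value. They asked how the speed of escape affects ergodicity. Cui, Huang and Wang \cite{CHW} ask, among other things, whether an escaping exponential map can be ergodic without being recurrent.

This paper is about {\em Nevanlinna functions}, the transcendental meromorphic functions with polynomial Schwarzian derivative. They have no critical points and finitely many asymptotic values. Ergodicity was proved in \cite{KK,CJK1} when each asymptotic value is a prepole or accumulates on a compact repeller, and at least one is of the second kind. (The point $\infty$ counts as a prepole.) Extending results of Skorulski \cite{Sk1,Sk2} on maps with two asymptotic values, Chen, Jiang and Keen \cite{CJK2} treated the remaining case.

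\begin{thmA}
A Nevanlinna function whose asymptotic values are all prepoles has Julia set $\CH$ and is not ergodic. The $\omega$-limit set of almost every point is the post-singular set, and no finite invariant measure is absolutely continuous.
\end{thmA}

They ask whether these conclusions persist for infinite, unbounded singular orbits, and whether there is a unique $\sigma$-finite absolutely continuous invariant measure.

We regard a prepole as a point that escapes infinitely fast, and ask how much of this speed is needed. A point {\em escapes along the poles} if its orbit is infinite, tends to $\infty$, and meets the asymptotic tracts of $\infty$ only finitely often. The last condition is vacuous unless $\infty$ is an asymptotic value. We measure speed with the generalized logarithm of \cite{CO},
\[
L(x)=x\quad(0\le x\le 1),\qquad L(x)=1+L(\log x)\quad (x\geq 1).
\]
A {\em gauge} is a non-increasing function $\delta:[1,\infty)\to(0,1/2]$, normalized by $\delta(t)\ge t^{-2}$ for large $t$. Let $\caln_\delta$ be the class of Nevanlinna functions $f$ for which every asymptotic value $\la$ either is a prepole, or escapes along the poles with
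\begin{equation}\label{speed}
L(|f^n(\la)|)\ \ge\ L(e^n)-\delta(L(n))\qquad\text{for all large } n .
\end{equation}
The Julia set of such a function is $\CH$.

\begin{mainone}
Let $\delta$ be a gauge.
\begin{enumerate}
\item[(a)] If $\int_1^\infty\delta(t)\,dt<\infty$, then no function in $\caln_\delta$ is ergodic.
\item[(b)] If $\int_1^\infty\delta(t)\,dt=\infty$, then for every $N\ge2$ there is an ergodic function in $\caln_\delta$ with $N$ asymptotic values, all finite and with infinite orbits. For $N=2$ it has the form $c\tan z$.
\end{enumerate}
\end{mainone}

For example, the speeds $\exp(n^\epsilon)$ and $\exp\exp\sqrt{\log n}$ force non-ergodicity. The ergodic examples escape faster than $\exp((\log n)^K)$ for every $K$.

The proof of (a) produces an explicit invariant function. Fix small asymptotic tracts. If $z$ lies in a tract over $\la$, its {\em height} $H(z)$ is, up to a bounded error, minus the logarithm of the spherical distance from $f(z)$ to $\la$. Let $z_0,z_1,\ldots$ be the successive points of the orbit of $z$ that lie in the tracts. Under the hypothesis of (a), the {\em phase}
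\begin{equation}\label{phase}
\Theta(z)=\lim_{k\to\infty}L(H(z_k))\ \bmod 1\ \in\ \RR/\ZZ
\end{equation}
exists almost everywhere. At higher speeds it is a complete invariant.

\begin{maintwo}
Let $f$ be a Nevanlinna function and $\epsilon>0$. Suppose that every asymptotic value $\la$ either is a prepole, or escapes along the poles with $|f^n(\la)|\ge\exp(n^\epsilon)$ for large $n$. Then a measurable set is invariant if and only if it agrees almost everywhere with $\Theta^{-1}(B)$ for a Borel set $B\subset\RR/\ZZ$. Every level set of $\Theta$ has measure zero.
\end{maintwo}

Thus the ergodic components are the level sets of $\Theta$. As far as we know, this is new even for tangent maps whose asymptotic values are prepoles. The speed hypothesis cannot be replaced by membership in any class $\caln_\delta$; see Proposition~\ref{example}.

\begin{mainthree}
Let $\delta$ be any gauge and $f\in\caln_\delta$. Let $P$ consist of $\infty$ and the orbits of the asymptotic values. Then $\omega(z)=P$ for almost every $z$, and no finite invariant measure is absolutely continuous. There is a continuum of pairwise non-proportional $\sigma$-finite invariant measures equivalent to Lebesgue measure.
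\end{mainthree}

These theorems contain Theorem A. They answer the question of \cite{CJK2} on $\sigma$-finite measures in the prepole case, and the question on infinite orbits when these escape along the poles at a speed given by a gauge. The maps of Main Theorem 1(b) are ergodic and not recurrent, so the tangent family contains the kind of example sought in \cite{CHW}. We do not treat singular orbits that escape inside the tracts of $\infty$, as that of $e^z$ does, or unbounded orbits that do not escape. In particular, we do not settle the questions on the exponential family itself.

Several of our tools are standard. The nested boxes of Section~\ref{wandering} follow \cite{Ree,Mc1,Lyu2,Sk1,Hem,CJK2}, and the blowing up of density points follows \cite{Lyu1,Boc}. Separating orbits by their heights is the idea behind the non-ergodicity proofs in \cite{Lyu2,Sk1,CJK2}. The phase is an analogue of the potential of Schleicher and Zimmer \cite{SZ}.

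\medskip
Section~\ref{prelim} describes $f$ near infinity and near the singular orbits. Section~\ref{wandering} describes almost every orbit and proves Main Theorem 1(a). Section~\ref{examples} shows that invariant sets fill certain large annuli, and uses this to prove Main Theorem 1(b). Main Theorems 2 and 3 are proved in Section~\ref{last}.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and standard theorems}
We write $m$ for area and $\DD(z,r)$ for a disk. A measurable set $A$ is {\em invariant} if $f^{-1}(A)=A$ up to a null set. Since $f$ and its inverse branches preserve null sets, we may assume that the equality is exact. We ignore the countable set of prepoles when discussing measure. The constants $C$, and those in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $f$ and on choices that have been fixed.

By {\em Koebe's theorem} we mean the following facts. Let $g$ be univalent on a disk or half plane $\Delta$, and let $w_0\in\Delta$. If $w$ is at bounded hyperbolic distance from $w_0$, then
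\[
|g'(w)|\asymp|g'(w_0)|,\qquad |g(w)-g(w_0)|\asymp|g'(w_0)|\,|w-w_0|,
\]
with constants depending only on the bound. Moreover, $g(\Delta)$ contains the disk of radius $\frac14|g'(w_0)|\dist(w_0,\partial\Delta)$ about $g(w_0)$.

The function $L$ is an increasing homeomorphism of $[0,\infty)$, with $L(x)\le x$ and $L'(x)\le\min(1,1/x)$. We put $\Lambda=L^{-1}$.

\begin{lemma}\label{Llemma}
Fix $K>1$. If $x$ is large and $x^{1/K}\le x'\le x^K$, then $|L(x')-L(x)|\le e^{-L(x)}$.
\end{lemma}

\begin{proof}
The numbers $\log\log x$ and $\log\log x'$ differ by at most $\log K$. Hence $|L(x')-L(x)|=O(1/\log\log x)$. On the other hand, $L(x)\le4+\log\log\log\log x$, so $e^{L(x)}=o(\log\log x)$.
\end{proof}

\subsection{Nevanlinna functions}
We use the following classical description; see \cite{Nev,Hil,Lan,DK}. In it, $e^{i\zeta_j}$ is the quotient of the two principal solutions, in $S_j$, of the linear equation associated with the Schwarzian derivative.

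\begin{theorem}\label{hille}
Let the Schwarzian derivative of $f$ be a nonzero polynomial of degree $N-2$, and put $\rho=N/2$. The singularities of $f^{-1}$ are $N$ logarithmic singularities, over values $\la_j$, $j\in\ZZ/N\ZZ$. There are $c_0,R_0>0$ and angles $\theta_j=\theta_0+2\pi j/N$ such that on the sector
\[
S_j=\{|z|>R_0,\ |\arg z-\theta_j|<3\pi/(2N)\}
\]
we have $f=M_j(e^{i\zeta_j})$. Here $M_j$ is a M\"obius map with $M_j(0)=\la_j$ and $M_j(\infty)=\la_{j-1}$, and $\zeta_j$ is univalent, with
\[
\zeta_j(z)\sim c_0(ze^{-i\theta_j})^\rho\ \text{ as }z\to\infty,\qquad|\zeta_j'(z)|\asymp|z|^{\rho-1}.
\]
\end{theorem}

From now on $\delta$ is a gauge and $f\in\caln_\delta$. The set $P$ is closed, countable and discrete in $\CC$, and it contains no cycle. Inverse branches of all iterates are univalent on any simply connected domain that misses $P$.

A meromorphic function with finitely many singular values has no wandering or Baker domains. Its attracting and parabolic cycles attract singular orbits, and the boundaries of its rotation domains lie in the post-singular set \cite{BKL,Ber}. Hence the Julia set of $f$ is $\CH$. Consequently, repelling periodic points are dense, and for every open $V\neq\emptyset$ the set $\bigcup_nf^n(V)$ omits at most two points \cite{Ber}.

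\begin{lemma}\label{density}
Let $\Delta$ be a disk or a half plane, and let $\pi_k:\Delta\to\CH$ be univalent maps whose images omit a common open set. Let $g_k:\Delta\to\CC$ satisfy $f^{n_k}\circ g_k=\pi_k$ and $g_k(w_k)=z$, where $n_k\to\infty$. Let $V_k\subset\Delta$ be sets of positive area lying within bounded hyperbolic distance of $w_k$, with $m(V_k)\gtrsim\sup_{w\in V_k}|w-w_k|^2$. If $f(A)\subset A$ and $z$ is a density point of $A$, then
\[
m(V_k\setminus\pi_k^{-1}(A))=o(m(V_k)).
\]
\end{lemma}

\begin{proof}
No subsequence of the iterates is normal on a disk. By Montel's theorem, the largest disk about $z$ inside $g_k(\Delta)$ therefore shrinks to a point. By Koebe's theorem, $g_k$ has bounded distortion on $V_k$, and $g_k(V_k)$ fills a definite fraction of a disk about $z$ whose radius tends to $0$. So the relative area of $g_k^{-1}(A)$ in $V_k$ tends to $1$. Finally, $g_k^{-1}(A)\subset\pi_k^{-1}(A)$.
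\end{proof}

The plan of the proofs is as follows. A point at a large height $y$ is mapped close to an asymptotic value, follows its orbit, and is released near infinity. Typically it lands in a tract again, at a height of roughly $e^X$. For a prepole $X=y$. In general $X\le y$, and $X$ is limited by the size of the singular orbit at the moment of release. So each return increases $L(y)$ by $1$, less a loss controlled by $\delta$. If the losses are summable, the phase exists. If they are not, a suitable singular orbit uses them to bring almost all orbits to the same heights.

\subsection{The behavior of $f$ near infinity}\label{infinity}
Put $B_R=\{|z|>R\}\cup\{\infty\}$, and fix $R$ so that $\overline{B_R}$ contains no finite asymptotic value. A component of $f^{-1}(B_R)$ is either a tract over $\infty$, or a bounded domain $U_p$ containing one pole $p$. In the second case $f$ has a conformal inverse $g_p:B_R\to U_p$. For large $p$, we have $U_p\subset S_j$ for some $j$, and $\zeta_j(U_p)$ is a real translate of a fixed bounded domain. Hence $\operatorname{diam}U_p\asymp|p|^{1-\rho}$, and $\gamma_p(u)=1/g_p(1/u)$ satisfies
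\begin{equation}\label{gamma}
|\gamma_p'(u)|\asymp|p|^{-1-\rho},\qquad |u|<1/R.
\end{equation}

For a large integer $r$, let $T_j\subset S_j\cup S_{j+1}$ be the $j$-th asymptotic tract, taken over $M_j(\DD(0,e^{-r}))$. There is a conformal map
\[
\phi_j:T_j\to\HH=\{\re w>r\}\quad\text{with}\quad f=M_j(e^{-\phi_j}).
\]
We fix $r$ so large that the tracts are disjoint, and the closure in $\CC$ of $T=\bigcup T_j$ misses $P$ and every $U_p$. Define the height by $H=\re\phi_j$ on $T_j$, and $H=r$ outside $T$.

On $T_j\cap S_j$ we have $e^{\phi_j}=e^{-i\zeta_j}$. On $T_j\cap S_{j+1}$, the function $e^{\phi_j}$ is an affine function of $e^{i\zeta_{j+1}}$. Therefore, if $r$ is large,
\begin{equation}\label{height}
|\phi_j'(z)|\asymp|z|^{\rho-1}\ \text{ on }T_j,\qquad H=|\im\zeta_j|+O(1)\ \text{ on }S_j.
\end{equation}
In particular, $H(z)\lesssim|z|^\rho$ for large $z$.

\begin{lemma}\label{area}
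Let $\tau$ be large and $0<s\le\tau$. Let $\Omega$ be a set of diameter $O(s)$ on which $|z|\asymp\tau$. Then for every $a$,
\[
m\{z\in\Omega: a\le H(z)\le a+1\}\lesssim s^2/Y,\qquad\text{where } Y=s\tau^{\rho-1}.
\]
\end{lemma}

\begin{proof}
Cover $\Omega$ by a bounded number of disks of radius $O(s)$, each lying in one sector and satisfying $|z|\asymp\tau$. The map $\zeta_j$ has derivative $\asymp Y/s$ on such a disk, and sends it into a disk of radius $O(Y)$. By \eqref{height}, it sends the set in question into two horizontal strips of bounded width. These meet the image disk in area $O(Y)$.
\end{proof}

Fix $j$, and put
\[
v_n=f^n(\la_j),\qquad u_n=1/v_n,\qquad a_n=\log|v_n|.
\]
If $\la_j$ is a prepole, we consider only the index $n=n_1$ with $v_n=\infty$. For it we set $u_n=0$, $a_n=\infty$, $D_n=0$ and $D_{n+1}=\infty$.

\begin{lemma}\label{nest}
If $\la_j$ escapes, there are $n_1$ and numbers $D_n\ge0$, $n\ge n_1$, with
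\[
a_n\le D_{n+1}-D_n=(1+\rho)a_n+O(1).
\]
In both cases there is $C_0$ such that the following hold for $\re w\ge D_n+C_0$.
\begin{enumerate}
\item The function $u(w)=1/f^{n+1}(\phi_j^{-1}(w))$ is a univalent function of $e^{-w}$, and
\[
|u(w)-u_n|\asymp|u'(w)|\asymp e^{D_n-\re w}.
\]
It takes all values in a punctured disk about $u_n$ whose radius does not depend on $n$.
\item The points $f^i(\phi_j^{-1}(w))$, $1\le i\le n$, lie outside $T$. Their spherical distance from $P$ tends to $0$ uniformly as $\re w\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\la_j$ escapes. There is $n_0$ such that, for $n\ge n_0$, we have $v_n\in U_{p_n}\subset B_{4R}$ for a pole $p_n$ with $|\gamma_{p_n}'|\le1/2$. The maps $g_{p_{n_0}}\circ\cdots\circ g_{p_{n-1}}$ send $B_R$ univalently onto neighborhoods of $v_{n_0}$ that shrink to this point. Since $f$ has no critical points, for large $n$ we obtain a univalent branch $G_n$ of $f^{-n}$ on $B_R$ with $G_n(v_n)=\la_j$. Put
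\[
h_n(u)=M_j^{-1}(G_n(1/u)),\qquad D_n=-\log|h_n'(u_n)|.
\]
Then $h_{n+1}=h_n\circ\gamma_{p_n}$, so \eqref{gamma} gives the estimate for $D_{n+1}-D_n$. Now $h_n$ is univalent on $\DD(0,1/R)$, $h_n(u_n)=0$ and $|u_n|<1/(4R)$. By Koebe's theorem, $u(w)=h_n^{-1}(e^{-w})$ is defined for $\re w\ge D_n+C_0$, and (1) holds.

For (2), note that $f^i(\phi_j^{-1}(w))$ lies in $U_{p_{i-1}}$ when $n_0<i\le n$. These domains miss $T$ and tend to $\infty$. For each fixed $i$, the point tends to $v_{i-1}\notin\overline T$ as $\re w\to\infty$. This proves (2), after enlarging $C_0$.

For a prepole, argue in the same way with the local inverse of $f^n$ that sends $\infty$ to $\la_j$.
\end{proof}

\subsection{Good heights}
For $D_n\le y<D_{n+1}$, define
\[
X(y)=\min(y,a_n),\qquad d(y)=\dist\big(y,\{D_n,\ D_n+a_n,\ D_{n+1}\}\big).
\]
These functions depend on $j$. For a prepole, $X(y)=d(y)=y$. Let $\psi(y)$ be the minimum of $y^{1/3}$ and of all the numbers $a_n$ with $n\ge y^{1/3}$, over all escaping asymptotic values. The function $\psi$ is non-decreasing. Condition \eqref{speed} reads $L(a_n)\ge L(n)-\delta(L(n))$. So Lemma~\ref{Llemma} gives, for large $y$,
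\begin{equation}\label{psi}
L(\psi(y))\ge L(y)-\delta(L(y)-1)-e^{-L(y)}\ge L(y)-\tfrac23 .
\end{equation}
Since $L((\log y)^5)=L(y)-1+o(1)$, it follows that $\psi(y)\ge(\log y)^5$ for large $y$.

We call $y\ge D_{n_1}$ {\em good} for $j$ if
\[
X(y)\ge\psi(y)\qquad\text{and}\qquad d(y)\ge X(y)/\log y.
\]

\begin{lemma}\label{bad}
Let $Y$ be large and $\eta>0$. The set of $y\le Y$ with $d(y)<\eta X(y)$ has length at most $8\eta Y$. The set of $y\in[0,Y]$ that are not good has length $O(Y/\log Y)$.
\end{lemma}

\begin{proof}
Each interval $[D_n,D_{n+1})$ with $D_n\le Y$ contributes at most $4\eta\min(Y,a_n)$ to the first set. Since $a_n\le D_{n+1}-D_n$, these minima add up to at most $2Y$.

If $y\le Y$ and $X(y)<\psi(y)$, then $a_n<\psi(Y)$. This forces $n<Y^{1/3}$ and $a_n<Y^{1/3}$, so such $y$ have total length $O(Y^{2/3})$. Any other $y\in[\sqrt Y,Y]$ that is not good lies in the first set with $\eta=2/\log Y$.
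\end{proof}

\section{Wandering sets and the phase}\label{wandering}

A {\em box} is the preimage under some $\phi_j$ of a closed unit square in $\HH$ with integer vertices. Its {\em column} is the interval $[a,a+1]$ of real parts. For each $j$ and each column containing a number that is good for $j$, choose one such number. We call it the {\em height} of the boxes in that column. A box is {\em good} if it has a height and this height is at least $y_*$. The constant $y_*$ is taken large enough for the estimates below. We discard the null set of orbits that meet the boundary of a box.

By Koebe's theorem, $\phi_j$ and all inverse branches of iterates have uniformly bounded distortion on good boxes. A good box of height $y$ has $d(y)\ge(\log y)^4$, so its column is far from $D_n$, $D_n+a_n$ and $D_{n+1}$.

\begin{lemma}\label{step}
Let $Q\subset T_j$ be a good box of height $y\in[D_n,D_{n+1})$, and let $\Phi=f^{n+1}$ on $Q$. There is a number $Y$ with
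\[
d(y)-C\le\log Y\le\rho X(y)
\]
for which the following hold.
\begin{enumerate}
\item We have $H\circ\Phi\le CY$ on $Q$. For every $a$, the set $\{a\le H\circ\Phi\le a+1\}$ has relative area $O(1/Y)$ in $Q$.
\item All but a fraction $O(1/\log Y)$ of $Q$ is covered by subsets of $Q$ that $\Phi$ maps conformally onto good boxes of height at least $\sqrt Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=y-D_n$ and use the coordinate $w=\phi_j$ on $Q$. By Lemma~\ref{nest}, $\Phi=1/u$ is injective on $Q$, and $|u-u_n|\asymp|u'|\asymp e^{-x}$. Recall that $|u_n|=e^{-a_n}$ and that $|x-a_n|$ is large.

If $x<a_n$, then $|u|\asymp e^{-x}$, and so $|\Phi|\asymp|d\Phi/dw|\asymp e^x$. We take $\tau=s=e^x$ and $Y=s\tau^{\rho-1}=e^{\rho x}$. Then $H\circ\Phi\lesssim|\Phi|^\rho\lesssim Y$.

If $x>a_n$, then $|u|\asymp|u_n|$, and so $|\Phi-v_n|\asymp|d\Phi/dw|\asymp e^{2a_n-x}$. We take $\tau=e^{a_n}$, $s=e^{2a_n-x}$ and $Y=s\tau^{\rho-1}$. Then
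\[
\log Y=(1+\rho)a_n-x=D_{n+1}-y+O(1).
\]
Here $s/\tau$ is small and $H(v_n)=r$, so \eqref{height} again gives $H\circ\Phi\lesssim Y$.

In both cases $\log Y$ satisfies the stated bounds. Since $|d\Phi/dw|\asymp s$, Lemma~\ref{area} proves (1).

By Lemma~\ref{bad}, only $O(Y/\log Y)$ of the columns below $CY$ have no height or a height less than $\sqrt Y$. Also $\sqrt Y\ge y_*$. So by (1), all but a fraction $O(1/\log Y)$ of $Q$ is mapped into good boxes of height at least $\sqrt Y$.

By \eqref{height}, the derivative of $\phi_i\circ\Phi\circ\phi_j^{-1}$ is $\asymp Y$ wherever this map is defined. Suppose that $\Phi(z)$ lies in a box $Q'$, and that $\phi_j(z)$ is at distance at least $C/Y$ from the boundary of its square, with $C$ large. Then each segment in the square of $Q'$ that starts at the image of $z$ lifts to a path that stays in $Q$. Hence $Q'\subset\Phi(Q)$. The points closer to the boundary have relative area $O(1/Y)$. This proves (2).
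\end{proof}

Call the subsets in (2) the {\em children} of $Q$. If a child is mapped onto a box of height $y'$, then $\log y'\asymp\log Y$. Since $y$ is good, $d(y)\ge X(y)^{4/5}$. Therefore
\begin{equation}\label{child}
d(y)\lesssim\log y'\lesssim X(y),\qquad(\log y)^2\le X(y)^{1/2}\le\log y'\le X(y)^2.
\end{equation}
Pulling back the children of the image boxes defines the descendants of $Q$ of every generation. Let $E(Q)$ be the set of points of $Q$ that lie in descendants of all generations. Let $E$ be the union of the sets $E(Q)$ over all good boxes.

By Lemma~\ref{nest}(2), $\Phi$ is the first return map to $T$ on $E$, and $\Phi(E)\subset E$. For $z\in E$, let $y_k$ be the height of the box containing $\Phi^k(z)$, and put $X_k=X(y_k)$ and $d_k=d(y_k)$. Thus $|y_k-H(\Phi^k(z))|\le1$, and \eqref{child} holds with $y=y_k$ and $y'=y_{k+1}$.

\begin{lemma}\label{measure}
Let $Q$ be a good box of height $y$. Then
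\[
m(Q\setminus E(Q))\lesssim m(Q)/\log y.
\]
For all $k\ge1$ and $\eta>0$,
\[
m\{z\in E(Q):d_k<\eta X_k\}\lesssim\eta\,m(Q).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{step}(2) and bounded distortion, a descendant of generation $k$ loses a fraction $O(1/\log y_k)$ in passing to the next generation. Since $\log y_k\ge2^k\log y$, the first estimate follows.

If the height of a good box satisfies $d<\eta X$, then $d<2\eta X$ on its whole column. By Lemma~\ref{bad}, there are $O(\eta Y)$ such columns below $CY$. Now apply Lemma~\ref{step}(1) and bounded distortion in each descendant of generation $k-1$.
\end{proof}

We record two consequences of Lemmas~\ref{bad} and~\ref{measure}.
\begin{itemize}
\item[(E1)] The relative area of $\phi_j(E\cap T_j)$ in $\DD(w,\frac12\re w)$ tends to $1$ as $\re w\to\infty$.
\item[(E2)] The relative area of $\{z\in E:H(z)\ge|z|^{1/2}\}$ in $\{\tau\le|z|\le e\tau\}$ tends to $1$ as $\tau\to\infty$.
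\end{itemize}
For (E2), apply Lemma~\ref{area} with $s=\tau$. It shows that good boxes of height at least $2\sqrt\tau$ cover all but a fraction $O(1/\log\tau)$ of the annulus. The boxes that meet the annulus have total area $O(\tau^2)$.

\begin{prop}\label{full}
Almost every orbit meets $E$.
\end{prop}

\begin{proof}
Let $A$ be the set of points whose orbits are infinite in length and miss $E$. Then $f(A)\subset A$. Since $m(E)>0$ and the images of any disk omit at most two points, $A$ does not have full measure in any disk. Suppose that $z\in A$ is a density point of $A$, and write $z^n=f^n(z)$.

If $H(z^n)$ is unbounded, apply Lemma~\ref{density} along a subsequence on which it tends to $\infty$. Take $\pi_k=\phi_j^{-1}$ and $V_k=\DD(w_k,\frac12\re w_k)$. The conclusion contradicts (E1).

So $H(z^n)$ is bounded. We shall find a spherical disk $\Delta$ and times $n_k\to\infty$ with two properties: the points $z^{n_k}$ stay in a compact subset of $\Delta$, and the branches of $f^{-n_k}$ sending $z^{n_k}$ to $z$ are univalent on $\Delta$. Lemma~\ref{density} then shows that $A$ has full measure in a disk, a contradiction.

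If $\omega(z)\not\subset P$, take a small disk about a point of $\omega(z)\setminus P$.

If $z^n\to\infty$, then $z$ escapes along the poles, because $H(z^n)$ is bounded. The proof of Lemma~\ref{nest} shows that $\Delta=B_R$ works.

Otherwise $\omega(z)\subset P$, and $\omega(z)$ contains a finite point. Each singular orbit passes through a given point at most once. So a finite point of $P$ has only finitely many iterated preimages in $P$, and we can choose a finite $a\in\omega(z)$ with no preimage in $\omega(z)\cap\CC$. Take $n_k$ with $z^{n_k}\to a$. Then $z^{n_k-1}\to\infty$.

Let $\Delta$ be a disk about $a$ with $\overline\Delta\cap P=\{a\}$. Since $H(z^n)$ is bounded, for large $k$ the component of $f^{-1}(\Delta)$ containing $z^{n_k-1}$ is not a tract. It is therefore bounded and is mapped conformally onto $\Delta$. Only finitely many such components meet $P$, because a point of $P$ in one of them is a preimage of $a$. So for large $k$ this component misses $P$, and all further pullbacks are univalent.
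\end{proof}

For $z\in E$ put $L_k=L(y_k)$. By \eqref{child}, Lemma~\ref{Llemma} and \eqref{psi},
\begin{equation}\label{law}
|L_{k+1}-1-L(X_k)|\le 2e^{-L_k}.
\end{equation}
Since $\psi(y_k)\le X_k\le y_k$, another use of \eqref{psi} gives
\begin{equation}\label{loss}
|L_{k+1}-L_k-1|\le\delta(L_k-1)+3e^{-L_k}\le\tfrac34.
\end{equation}

\begin{proof}[Proof of Main Theorem 1(a)]
By \eqref{loss}, $L_k\ge L_0+k/4$. The errors in \eqref{loss} are therefore summable, and
\[
t(z)=\lim_{k\to\infty}(L_k-k)
\]
exists on $E$, with
\begin{equation}\label{close}
|t(z)-L_0|\le4\int_{L_0-2}^\infty\delta(t)\,dt+Ce^{-L_0}.
\end{equation}
So the limit \eqref{phase} exists on $E$ and equals $t\bmod1$. By Proposition~\ref{full} it exists almost everywhere, and clearly $\Theta\circ f=\Theta$.

Let $I\subset\RR/\ZZ$ be an open arc. Choose a large $Y$ such that $L(Y)\bmod1$ is the midpoint of $I$. By Lemma~\ref{bad}, there is a good box $Q$ with height in $[Y/2,Y]$. By Lemma~\ref{Llemma} and \eqref{close}, we have $\Theta\in I$ on $E(Q)$, and this set has positive area. Disjoint arcs thus give disjoint invariant sets of positive measure.
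\end{proof}

\section{Invariant sets in annuli and ergodic examples}\label{examples}

Let $\cala(a,b)=\{a\le\log|z|\le b\}$ and $d\hat m=|z|^{-2}dm$, so that $\hat m(\cala(a,b))=2\pi(b-a)$. The next proposition holds for every gauge.

\begin{prop}\label{annuli}
Let $A$ be measurable with $f(A)\subset A$, and let $z\in E$ be a density point of $A$. Then for every $K>2$,
\[
\hat m\big(\cala(X_k/K,X_k/2)\setminus A\big)=o(X_k)\qquad\text{as }k\to\infty.
\]
\end{prop}

\begin{proof}
Constants may now depend on $K$. Let $\Phi^k(z)\in T_j$ and $y_k\in[D_n,D_{n+1})$, and put $w_k=\phi_j(\Phi^k(z))$ and $X=X_k$. Note that $X\to\infty$. Consider the rectangle
\[
V_k=\Big\{\frac X{2K}\le\re w-D_n\le\frac{2X}3,\ \ |\im(w-w_k)|\le X\Big\}.
\]
We have $0\le\re w_k-D_n\lesssim X$, so $V_k$ lies within distance $O(X)$ of $w_k$. The real parts of $w_k$ and of the points of $V_k$ are at least $X/(2K)$. So the hyperbolic distances in $\HH$ are bounded, and Lemma~\ref{density} gives
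\[
m(V_k\setminus\phi_j(A\cap T_j))=o(X^2).
\]

On $V_k$ we have $\re w-D_n\le2a_n/3$, so $|u_n|=o(|u(w)|)$. By Lemma~\ref{nest}(1), the map $1/u=f^{n+1}\circ\phi_j^{-1}$ satisfies
\[
|u'/u|\asymp1,\qquad\log|1/u|=\re w-D_n+O(1)
\]
there, and every point of $\cala(X/K,X/2)$ has a preimage in $V_k$. The map has period $2\pi i$, so each such point has $\asymp X$ preimages in $V_k$. Preimages of points outside $A$ lie outside $\phi_j(A\cap T_j)$. Hence $X\,\hat m(\cala(X/K,X/2)\setminus A)=o(X^2)$.
\end{proof}

Fix $N\ge2$. Let $F$ be the quotient of the solutions of $w''+z^{N-2}w=0$ whose initial data $(w(0),w'(0))$ are $(0,1)$ and $(1,0)$, in that order. Then $F$ is a Nevanlinna function with $N$ tracts, and $F=\tan$ when $N=2$. It commutes with rotation by $2\pi/N$, so its asymptotic values are $e^{2\pi ij/N}\la$ for some $\la$. Adjacent asymptotic values are distinct, so $\la\ne0,\infty$. By Theorem~\ref{hille}, every interval of length $2$ far enough to the right contains $\log|p|$ for some pole $p$ of $F$.

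\begin{lemma}\label{itinerary}
There is $R_1$ with the following property. If $p_1,p_2,\ldots$ are poles of $F$ with $|p_n|\ge R_1$, then for some $c\neq0$ all asymptotic values $\la_j$ of $f=cF$ satisfy
\[
\big|\log|f^n(\la_j)|-\log|p_n|\big|\le1\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
Use the notation $U_p$ and $g_p$ for the function $F$. Fix a pole $p_0$, and let $\Gamma=\{c:|c\la-p_0|\le|p_0|/2\}$. Take $R$ so large that $U_{p_0}\subset\DD(p_0,|p_0|/2)$, and put $R'=R\max_\Gamma|c|$. For $c\in\Gamma$, the map $g_{p,c}(z)=g_p(z/c)$ is an inverse branch of $cF$ on $B_{R'}$, with values in $U_p$.

If $R_1$ is large, then $U_{p_n}\subset B_{2R'}$ for $n\ge1$. So the maps $g_{p_n,c}$ uniformly contract the hyperbolic metric of $B_{R'}$. Hence
\[
\xi(c)=\lim_{n\to\infty}g_{p_0,c}\circ\cdots\circ g_{p_n,c}(\infty)
\]
exists and is continuous on $\Gamma$, and $(cF)^n(\xi(c))\in U_{p_n}$ for all $n\ge0$. The map $c\mapsto\xi(c)/\la$ sends the closed disk $\Gamma$ into itself. By Brouwer's theorem it has a fixed point $c$, and then $\xi(c)=c\la$ is an asymptotic value of $cF$. The other singular orbits are rotations of this one.
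\end{proof}

Main Theorem 1(b) is the last assertion of the following proposition.

\begin{prop}\label{example}
For every gauge $\delta$ there is $f=cF\in\caln_\delta$, with infinite singular orbits, that is ergodic on some invariant set $Z$ of positive measure. If $\int_1^\infty\delta=\infty$, then $Z$ has full measure.
\end{prop}

\begin{proof}
Fix a large integer $l_0$. For $l\ge l_0$ put
\[
\delta_l=\tfrac18\delta(l+1),\qquad\sigma_{l_0}=l_0,\qquad\sigma_{l+1}=\sigma_l+1-\delta_{l+1},
\]
\[
\alpha_l=\Lambda(\sigma_l),\qquad\beta_l=\Lambda(\sigma_l+2\delta_l).
\]
Then $l/2\le\sigma_l\le l$. We write $\mathcal E_l$ for any quantity that is $O(e^{-l/2})$. Since $\delta(t)\ge t^{-2}$, we have $\mathcal E_l=o(\delta_{l+1})$.

Choose poles $q_l$ with $\alpha_l+1\le\log|q_l|\le\alpha_l+3$. Let $(p_n)$ consist of consecutive blocks $l=l_0,l_0+1,\ldots$, where block $l$ repeats $q_l$ exactly $\lceil\beta_l\rceil$ times. Let $f$ be given by Lemma~\ref{itinerary}. For $n$ in block $l$,
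\[
\alpha_l\le a_n\le\alpha_l+4,\qquad n\le\beta_l^2 .
\]
By Lemma~\ref{Llemma}, for large $l$ we get $L(n)\le\sigma_l+3\delta_l\le l+1$. Hence
\[
L(a_n)\ge\sigma_l\ge L(n)-3\delta_l\ge L(n)-\delta(L(n)),
\]
and $f\in\caln_\delta$.

Let $b_l$ be the value of $D_n$ at the first index of block $l+1$. It may depend on $j$, but the following estimates do not. For large $l$ we have $\beta_l\le b_l\le\beta_l^3$, so
\[
L(b_l)=\sigma_l+2\delta_l+\mathcal E_l .
\]
For $b_{l-1}\le y<b_l$ we have $X(y)=\min(y,\alpha_l)+O(1)$.

Let $z\in E$, and suppose that $b_{l-1}\le y_k<b_l$ with $l$ large. Put $\kappa_k=\min(L_k-\sigma_l,0)$. Then \eqref{law} gives
\begin{equation}\label{drift}
L_{k+1}=\sigma_l+1+\kappa_k+\mathcal E_l=\sigma_{l+1}+\delta_{l+1}+\kappa_k+\mathcal E_l .
\end{equation}
From $y_k\ge b_{l-1}$ and $\delta_{l-1}\ge\delta_l$ we get $-1+3\delta_l+\mathcal E_l\le\kappa_k\le0$. Therefore
\[
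\sigma_l+3\delta_l+\mathcal E_l\le L_{k+1}\le\sigma_{l+1}+\delta_{l+1}+\mathcal E_l,
\]
and so $b_l\le y_{k+1}<b_{l+1}$. Thus the index $l$ increases by exactly one at each return, and \eqref{drift} yields
\begin{equation}\label{catch}
\kappa_{k+1}\ge\min(\kappa_k+\tfrac12\delta_{l+1},\,0).
\end{equation}

Let $Z$ be the set of points whose orbits contain a point of $E$ with $\kappa_k=0$ for all large $k$. This set is invariant. For large $l$, Lemma~\ref{bad} provides a good box $Q$ with height in $[\alpha_l,b_l)$. By \eqref{catch}, $E(Q)\subset Z$, so $m(Z)>0$. If $\int_1^\infty\delta=\infty$, then $\sum\delta_l=\infty$, and \eqref{catch} gives $E\subset Z$. In that case $Z$ has full measure, by Proposition~\ref{full}.

Let $A\subset Z$ be invariant with $m(A)>0$. Then $A\cap E$ has positive measure, so it contains a density point of $A$. For this point $X_k=\alpha_l+O(1)$, where $l$ runs through all large integers as $k\to\infty$. By Proposition~\ref{annuli}, the relative $\hat m$-measure of $A$ in $\cala(\alpha_l/8,\alpha_l/4)$ tends to $1$ as $l\to\infty$. Two disjoint sets cannot both have this property, so $f$ is ergodic on $Z$.
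\end{proof}

\section{Main Theorems 2 and 3}\label{last}

Under the hypotheses of Main Theorem 2, Lemma~\ref{Llemma} shows that $f\in\caln_\delta$ for $\delta(t)=\min(1/2,t^{-2})$. So $t$ and $\Theta$ are defined. We first show that $t$ determines the logarithms of the heights up to a bounded factor.

\begin{lemma}\label{recover}
Under the hypotheses of Main Theorem 2, if $y_*$ is large, then
\[
\log y_k\asymp\Lambda(t(z)+k-1)\qquad\text{for all }z\in E\text{ and }k\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume $\epsilon\le1$. Then $\psi(y)\ge y^{\epsilon/3}$ for large $y$, and \eqref{child} gives $y_k^{\epsilon/6}\le\log y_{k+1}\le y_k^2$. So the numbers $\xi_k=\log\log y_k$ satisfy
\[
|\log\xi_{k+1}-\xi_k|\le C_1
\]
for a constant $C_1$. Let $\xi_k^{(i)}$ be the $i$-fold logarithm of $\xi_{k+i}$. We claim that $|\xi_k^{(i)}-\xi_k|\le2C_1$ for all $k$ and $i$. All the $\xi_k$ are large, and $\log$ is $\frac12$-Lipschitz on $[2,\infty)$. Hence
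\[
|\xi_k^{(i+1)}-\xi_k|\le|\log\xi_{k+1}^{(i)}-\log\xi_{k+1}|+C_1\le\tfrac12|\xi_{k+1}^{(i)}-\xi_{k+1}|+C_1,
\]
and the claim follows by induction on $i$.

Now $L(\xi_k^{(i)})=L_{k+i}-i-2$, which tends to $t(z)+k-2$ as $i\to\infty$. So $|\xi_k-\Lambda(t(z)+k-2)|\le2C_1$. Exponentiating gives the lemma.
\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Sets of the form $\Theta^{-1}(B)$ are invariant. Conversely, let $A$ be invariant. By \eqref{child} and Lemma~\ref{recover}, there is $K_1$ such that
\[
d_k/K_1\le\Lambda(t(z)+k)\le K_1X_k\qquad\text{on }E.
\]
Let $W(s)$ be the relative $\hat m$-measure of $A$ in the annulus
\[
\cala_s=\cala\big(\Lambda(s)/(4K_1),\ \Lambda(s)/(2K_1)\big).
\]
Fix $\eta\in(0,1)$. If $d_k\ge\eta X_k$, then $\cala_{t(z)+k}$ is contained in $\cala(X_k/K,X_k/2)$ with $K=4K_1^2/\eta$, and its $\hat m$-measure is $\gtrsim\eta X_k$. Apply Proposition~\ref{annuli} to $A$ and to its complement. For almost every $z\in E$, it shows that
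\[
W(t(z)+k)\to\mathbf 1_A(z)\quad\text{along those $k$ for which }d_k\ge\eta X_k.
\]
By Lemma~\ref{measure}, for each $k$ the inequality $d_k\ge\eta X_k$ fails only on a subset of $E(Q)$ of area $O(\eta\,m(Q))$. Since $\eta$ is arbitrary, $W(t+k)\to\mathbf 1_A$ in measure on every $E(Q)$.

Represent $\Theta$ by values in $[0,1)$. By \eqref{close}, the integer $t-\Theta$ takes finitely many values on $E(Q)$. Hence $W(\Theta+k)\to\mathbf 1_A$ in measure on $E(Q)$ as well. There are countably many boxes, so a subsequence $W(\Theta+k_i)$ converges to $\mathbf 1_A$ almost everywhere on $E$. The function $W$ is continuous, so
\[
B=\{\theta\in[0,1):W(\theta+k_i)\to1\}
\]
is a Borel set. The invariant sets $A$ and $\Theta^{-1}(B)$ agree almost everywhere on $E$. By Proposition~\ref{full}, they agree almost everywhere on $\CH$.

Finally, suppose that $A=\Theta^{-1}(\theta)$ has positive measure, and fix a large $K$. By Proposition~\ref{annuli} and (E2), there are arbitrarily large $X$ for which both
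\[
\cala(X/K,2X/K)\qquad\text{and}\qquad\cala(X/4,X/2)
\]
contain a point $z\in A\cap E$ with $H(z)\ge|z|^{1/2}$. At such a point $\log y_0\asymp\log|z|$. By Lemma~\ref{recover}, there are integers $i,i'$ with
\[
\Lambda(\theta+i)\asymp X/K,\qquad\Lambda(\theta+i')\asymp X,
\]
where the constants do not depend on $K$ or $X$. If $K$ is large, then $i'>i$. But then $\Lambda(\theta+i')\ge\exp\Lambda(\theta+i)$, which is impossible for large $X$.
\end{proof}

\begin{proof}[Proof of Main Theorem 3]
For $z\in E$, the heights $y_k$ tend to $\infty$, and so $\Phi^k(z)\to\infty$. By Lemma~\ref{nest}(2), the iterates between returns tend to $P$. With Proposition~\ref{full}, this gives $\omega(z)\subset P$ almost everywhere.

Fix $j$, and let $A$ be the set of points whose orbits miss $T_j$. Then $f(A)\subset A$. If $m(A)>0$, then $m(A\cap E)>0$. By Proposition~\ref{annuli}, $A$ then has relative measure tending to $1$ in a sequence of annuli that tends to $\infty$. This is impossible, because $T_j$ contains the far part of a sector. So almost every orbit enters $T_j$, and hence enters it infinitely often. The heights of these visits tend to $\infty$, so $\omega(z)$ contains $\la_j$ and its orbit. Thus $\omega(z)=P$ almost everywhere.

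Since $P$ is countable, the recurrent points form a null set. By the Poincar\'e recurrence theorem, no finite invariant measure is absolutely continuous.

For the $\sigma$-finite measures we use the usual construction for dissipative maps. Let $\Delta_0$ be a closed disk that misses $P$, and put
\[
\nu_0=m|_{\Delta_0},\qquad\mu^+=\sum_{n\ge0}f^n_*\nu_0 .
\]
The measure $\mu^+$ is equivalent to $m$, because the sets $f^n(\Delta_0)$ cover all but at most two points.

Let $V\subset\CC\setminus P$ be compact. Let $V_i$ be the set of points of $V$ whose orbits visit $V$ at most $i$ times. Since $\omega(z)=P$ almost everywhere, the sets $V_i$ cover $V$ up to a null set. Every orbit visits $V_i$ at most $i$ times, so $\mu^+(V_i)\le i\,m(\Delta_0)$. Hence $\mu^+$ is $\sigma$-finite.

The preimage of a closed Jordan domain that misses $P$ consists of infinitely many such domains. Each is mapped conformally, and only finitely many meet any bounded set. So we can choose two chains $\Delta_{-n}$ and $\widetilde\Delta_{-n}$, $n\ge1$, of successive preimages of $\Delta_0$, with all members pairwise disjoint and outside the unit disk. Let $\nu_{-n}$ and $\tilde\nu_{-n}$ be the measures on them that $f^n$ sends to $\nu_0$. For $0\le c\le1$, put
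\[
\mu_c=\mu^++\sum_{n\ge1}\big(c\,\nu_{-n}+(1-c)\,\tilde\nu_{-n}\big).
\]
The map $f_*$ shifts the terms of this two-sided series by one place, so $\mu_c$ is invariant. It is $\sigma$-finite and equivalent to $m$. The measures $\mu_c$ agree on the unit disk and differ on $\Delta_{-1}$, so no two are proportional.
\end{proof}

\end{document}
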